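# Optimal-rate online contention resolution for all $k$-fold matroid unions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dinev and Weinberg gave a $(1-3/\sqrt k)$-selectable online contention resolution scheme for $k$-uniform matroids against a fixed-order adversary. We give a $(1-2/\sqrt k)$-selectable scheme for the $k$-fold union of an arbitrary matroid, against an adaptive online adversary. The best previous bound for this class was $1-O(\sqrt{\log k/k})$, due to Alon et al., who asked whether the logarithm can be removed. Against an almighty adversary, we show that the optimal selectability is $1-\sqrt{\ln k/k}\pm o(1/\sqrt k)$, both for $k$-uniform matroids and for $k$-fold unions. This was previously known only up to a constant factor in the loss.

## 1. Introduction

### 1.1 Setting

Fix a finite set $E$, a down-closed family of feasible subsets, and a point $x$ in the convex hull of their indicator vectors. Write $R(x)$ for a random set containing each $e$ independently with probability $x_e$. Its elements are *active*.

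Elements arrive one at a time and reveal whether they are active. An *online contention resolution scheme* (OCRS) irrevocably accepts or rejects each active element, keeping the accepted set feasible. It is *$c$-selectable* if each $e$ is accepted with probability at least $c\,x_e$. A $c$-selectable OCRS gives a $c$-competitive prophet inequality [FSZ].

The order is not announced to the scheme. It is chosen by one of three adversaries:

- A *fixed-order* adversary chooses the order in advance.
- An *online* adversary chooses each element knowing everything that has happened so far.
- An *almighty* adversary knows $R(x)$ and all the scheme's coins in advance.

The *$k$-fold union* of a matroid $M$ consists of all unions of $k$ independent sets of $M$. The $k$-uniform matroid is the $k$-fold union of the $1$-uniform matroid.

### 1.2 Best previous results

**Uniform matroids.** The main scheme of Dinev and Weinberg [DW] has selectability
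$$\Big(1-\frac1{\sqrt k}\Big)\Big(1-\frac2{\sqrt k-1}\Big)=1-\frac3{\sqrt k}$$
against a fixed-order adversary. Alaei [Ala] had obtained $1-1/\sqrt{k+3}$, and Jiang, Ma and Zhang [JMZ] found the optimum for every $k$.

Aminian, Niazadeh and Nuti [ANN] obtained $1-\sqrt{2/(\pi k)}+O(1/k)$ with a *stationary* scheme, meaning one whose output distribution does not depend on the order. They also obtained $1-\sqrt{2\ln\Delta/k}-O(1/\sqrt k)$ when each element lies in at most $\Delta$ cardinality constraints of capacity $k$. A single-sample scheme with selectability $1-O(1/\sqrt k)$ appears in [Sam].

**$k$-fold unions.** Alon, Gravin, Pollner, Rubinstein, Wang, Weinberg and Zhang [AGP+] obtained $1-O(\sqrt{\log k/k})$. They write: "It remains an open question whether the prophet inequality for $k$-fold matroid unions can be improved to $1-O(1/\sqrt k)$." I know of no later improvement, and theirs is still the bound quoted in November 2026 [ZZ].

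**The almighty adversary.** For $k$-uniform matroids and large $k$, [DW] places the optimal loss $1-c$ between $\frac1{100}\sqrt{\ln k/k}$ and $\sqrt{2\ln k/k}+1/k$. The upper bound uses the scheme of [HKS].

### 1.3 New results

A *polymatroid function* is a monotone submodular function $f:2^E\to\mathbb Z_{\ge0}$ with $f(\emptyset)=0$. A set $I$ is *$f$-feasible* if $|I\cap T|\le f(T)$ for all $T\subseteq E$. Every point $x$ in the convex hull of these sets satisfies $x(T)\le f(T)$ for all $T$.

Call $f$ *$k$-coarse* if every marginal $f(S+e)-f(S)$ is either $0$ or at least $k$. This is analogous to the small-bids condition of [HJP+].

If $M$ has rank function $r$, then $kr$ is $k$-coarse. By the matroid partition theorem [Edm], the $kr$-feasible sets are exactly the members of the $k$-fold union of $M$.

**Theorem 1 (main).** For every $k\ge1$ and every $k$-coarse polymatroid function, there is a stationary OCRS whose selectability against the online adversary is at least
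$$\frac{\sqrt{k+1}-1}{\sqrt{k+1}+1}\;>\;1-\frac2{\sqrt k}.$$
In particular, every $k$-fold matroid union has a $(1-2/\sqrt k)$-selectable OCRS and a $(1-2/\sqrt k)$-competitive prophet inequality.

This answers the question of [AGP+]. It also strengthens the guarantee of the main theorem of [DW] in the class of constraints, the adversary and the constant.

The order $1/\sqrt k$ is optimal. In the $k$-uniform matroid with $2k$ elements and $x_e=1/2$, every scheme rejects at least $\mathbb E(|R(x)|-k)_+=\Omega(\sqrt k)$ active elements on average. I do not claim that the constant $2$ is optimal. For uniform matroids alone, [Ala, JMZ, ANN] have smaller constants.

The next result makes the second theorem of [DW] sharp.

**Theorem 2.** Against the almighty adversary, as $k\to\infty$:

(a) Every $k$-coarse polymatroid function has an OCRS with selectability at least
$$1-\sqrt{\frac{\ln k}{k}}-O\Big(\frac{\ln\ln k}{\sqrt{k\ln k}}\Big).$$

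(b) If every $k$-uniform matroid has a $c$-selectable OCRS, then
$$c\le1-\sqrt{\frac{\ln k}{k}}+O\Big(\frac{\ln\ln k}{\sqrt{k\ln k}}\Big).$$

Finally, we extend the bound of [ANN] for several cardinality constraints to arbitrary $k$-fold unions.

**Theorem 3.** Let $f_\ell$ be $k$-coarse polymatroid functions on sets $E_\ell\subseteq E$, with each element in at most $\Delta\ge1$ of the $E_\ell$. Call $I$ feasible if each $I\cap E_\ell$ is $f_\ell$-feasible. There is an OCRS whose selectability against the online adversary is at least
$$1-\frac{\sqrt{2\ln\Delta}+3}{\sqrt k}.$$

### 1.4 Method and credit

The *slack* of an element is the number of copies of it that still fit. We split $E$ into layers in which every element has expected slack about $\sqrt k$ or more. This step adapts the chain decomposition of [FSZ] and its version for $k$-fold unions in [AGP+].

In each layer, the output is a product distribution conditioned on feasibility. Using such distributions as the output of an OCRS is the approach of [ANN], who note that on its own it fails for general matroids.

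The new ingredient is Lemma 5. Under the conditioned distribution, the slack has a log-concave tail. An element with expected slack $\mu$ is therefore blocked with probability at most $1/(1+\mu)$. This replaces the concentration bound that causes the logarithmic loss in [AGP+].

Throughout, we delete elements with $x_e=0$. Hence $f(\{e\})>0$ for every $e$.

## 2. Slack

Let $g$ be a polymatroid function on a set $L$. For $S,A\subseteq L$ and $e\in L$, define
$$h_S(A)=\min_{S\subseteq T\subseteq L}\big(g(T)+|A\setminus T|\big),\qquad \sigma_e(A)=h_{\{e\}}(A)-h_\emptyset(A).$$
We write $h^g$ and $\sigma^g$ when the function needs to be specified.

**Lemma 4.**

(i) $\sigma_e(A)$ is a nonnegative integer, and $\sigma_e(A)-1\le\sigma_e(A+a)\le\sigma_e(A)$ for every $a\in L$.

(ii) If $A\subseteq L-e$ is $g$-feasible, then $\sigma_e(A)=\min_{T\ni e}\big(g(T)-|A\cap T|\big)$. In particular, $A+e$ is $g$-feasible if and only if $\sigma_e(A)\ge1$.

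*Proof.* (i) Nonnegativity and integrality are immediate. Put $A'=A+a$. The lower bound follows from $h_{\{e\}}(A')\ge h_{\{e\}}(A)$ and $h_\emptyset(A')\le h_\emptyset(A)+1$.

For the upper bound, let $T$ attain $h_{\{e\}}(A)$ and let $U$ attain $h_\emptyset(A')$. Checking each element separately gives
$$|A'\setminus(T\cup U)|+|A\setminus(T\cap U)|\le|A\setminus T|+|A'\setminus U|.$$
Add the inequality $g(T\cup U)+g(T\cap U)\le g(T)+g(U)$. Since $e\in T\cup U$, we obtain
$$h_{\{e\}}(A')+h_\emptyset(A)\le h_{\{e\}}(A)+h_\emptyset(A'),$$
which says that $\sigma_e(A')\le\sigma_e(A)$.

(ii) We have $g(T)+|A\setminus T|=|A|+\big(g(T)-|A\cap T|\big)$. The last bracket is nonnegative and vanishes at $T=\emptyset$. So $h_\emptyset(A)=|A|$, and the formula follows. ∎

## 3. The key lemma

We use two known tools.

**Harris's inequality** [Har]. Under a product measure on subsets of a finite set, any two down-closed events are nonnegatively correlated.

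**Lorentzian polynomials.** A finite set $J\subseteq\mathbb Z_{\ge0}^m$ is *M-convex* if it has the following exchange property: whenever $\alpha,\beta\in J$ and $\alpha_i>\beta_i$, there is $j$ with $\alpha_j<\beta_j$ and $\alpha-\mathbf 1_i+\mathbf 1_j\in J$. The integer bases of a polymatroid function form an M-convex set [Mur, Chapter 4].

**Fact (Brändén–Huh [BH]).** Let $J$ be M-convex, with all its vectors having coordinate sum $d$. In the polynomial $\sum_{\alpha\in J}\prod_i z_i^{\alpha_i}/\alpha_i!$, replace each $z_i$ by a nonnegative linear combination of two variables $u,v$. Write the result as $\sum_j c_ju^{d-j}v^j$. Then the sequence $c_j/\binom dj$ is log-concave.

This combines three statements in [BH]. The polynomial is Lorentzian (Theorem 3.10). Nonnegative linear substitutions preserve that property (Theorem 2.10). Bivariate Lorentzian polynomials have ultra-log-concave coefficients (Example 2.26).

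**Lemma 5.** Let $g$ be any polymatroid function on $L$, let $p\in[0,1)^L$, and let $I$ be distributed as $R(p)$ conditioned on being $g$-feasible. For each $e\in L$ there is $\delta\in[0,1]$ such that
$$\Pr[e\in I]\ge(1-\delta)p_e \tag{1}$$
and
$$\Pr[\sigma_e(R(p))\ge j]\le(1-\delta)^j\qquad\text{for all integers }j\ge1. \tag{2}$$
Consequently, for every $s>0$,
$$\delta\le\frac1{1+\mathbb E\,\sigma_e(R(p))}\qquad\text{and}\qquad\frac{\delta}{\delta+s}\le\mathbb E\exp\big(-s\,\sigma_e(R(p))\big). \tag{3}$$

*Proof.* Let $Y=R(p)-e$, and let $D$ be the event that $Y$ is feasible. It has positive probability because every $p_i<1$. Set
$$a_j=\Pr[\sigma_e(Y)\ge j\mid D],\qquad\delta=1-a_1.$$

*Step 1: the marginal.* By Lemma 4(ii),
$$\Pr[e\in I]=\frac{p_e\Pr[Y+e\text{ is feasible}]}{\Pr[R(p)\text{ is feasible}]}\ge\frac{p_e\Pr[Y+e\text{ is feasible}]}{\Pr[D]}=p_ea_1.$$
This is (1).

*Step 2: the sequence $(a_j)$ is log-concave.* Put $\lambda_i=p_i/(1-p_i)$ and $\lambda^A=\prod_{i\in A}\lambda_i$. Let $\mathcal A_j$ be the family of feasible sets $A\subseteq L-e$ with $\sigma_e(A)\ge j$. Then
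$$a_j=Z_j/Z_0,\qquad\text{where }Z_j=\sum_{A\in\mathcal A_j}\lambda^A.$$

Take an integer $d\ge g(L)$ and a new element $*$. Extend $g$ by setting $g(T+*)=d$ for every $T\subseteq L$. The extension is monotone and submodular. Its integer bases are the vectors $\alpha\in\mathbb Z_{\ge0}^{L+*}$ with coordinate sum $d$ and $\alpha(T)\le g(T)$ for all $T\subseteq L$.

Let $J$ consist of those bases with $\alpha_i\le1$ for all $i\in L-e$. The vector produced by the exchange property lies coordinatewise between $\alpha$ and $\beta$, so $J$ is also M-convex. By Lemma 4(ii), its polynomial is
$$\sum_{j\ge0}\ \sum_{A\in\mathcal A_j}\frac{z_*^{\,d-j-|A|}}{(d-j-|A|)!}\cdot\frac{z_e^{\,j}}{j!}\cdot\prod_{i\in A}z_i.$$

Substitute $z_*=u$, $z_e=v$, and $z_i=\lambda_iu/d$ for $i\in L-e$. By the Fact, the sequence
$$\frac{d!\,c_j}{\binom dj}=\sum_{A\in\mathcal A_j}\lambda^A\,\frac{(d-j)!}{(d-j-|A|)!\;d^{|A|}}$$
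is log-concave in $j$. For fixed $j$, this quantity tends to $Z_j$ as $d\to\infty$. Therefore $a_j^2\ge a_{j-1}a_{j+1}$ for all $j\ge1$.

The sequence $(a_j)$ is nonincreasing and $a_0=1$. Its successive ratios are thus nonincreasing for as long as it is positive. Hence $a_j\le a_1^j$.

*Step 3: removing the conditioning.* The event $D$ is down-closed. By Lemma 4(i), so is the event $\{\sigma_e(Y)\ge j\}$. Lemma 4(i) and Harris's inequality give
$$\Pr[\sigma_e(R(p))\ge j]\le\Pr[\sigma_e(Y)\ge j]\le a_j\le(1-\delta)^j.$$
This is (2).

*Step 4: the consequences.* If $\delta=0$, then (3) is trivial. Otherwise, (2) says that $\sigma_e(R(p))$ is stochastically dominated by a geometric variable $G$ with $\Pr[G\ge j]=(1-\delta)^j$. We have
$$\mathbb E\,G=\frac{1-\delta}{\delta},\qquad\mathbb E\exp(-sG)=\frac{\delta}{1-(1-\delta)\exp(-s)}\ge\frac{\delta}{\delta+s}.$$
Both parts of (3) follow. ∎

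## 4. Layers with large expected slack

Let $f$ be a polymatroid function on $E$. A chain $\emptyset=S_0\subsetneq S_1\subsetneq\dots\subsetneq S_m=E$ defines *layers* $L_i=S_i\setminus S_{i-1}$ and polymatroid functions
$$g_i(T)=f(S_{i-1}\cup T)-f(S_{i-1})\qquad(T\subseteq L_i).$$
Let $\mathcal G$ be the down-closed family of sets $I$ such that $I\cap L_i$ is $g_i$-feasible for every $i$.

Every $I\in\mathcal G$ is $f$-feasible. Indeed, for every $T\subseteq E$, submodularity gives
$$|I\cap T|\le\sum_ig_i(T\cap L_i)\le\sum_i\big(f(T\cap S_i)-f(T\cap S_{i-1})\big)=f(T).$$

**Lemma 6.** Let $f$ be $k$-coarse, with $f(\{e\})>0$ for all $e$. Let $0<\varepsilon<1$, and let $p\in[0,1]^E$ satisfy $p(T)\le(1-\varepsilon)f(T)$ for all $T$. Then there is a chain such that
$$\mathbb E\,\sigma_e^{g_i}\big(R(p)\cap L_i\big)\ge\varepsilon k\qquad\text{for all }i\text{ and all }e\in L_i.$$

*Proof.* We use induction on $|E|$. The case $E=\emptyset$ is trivial. For nonempty $E$, define
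$$F(S)=\mathbb E\,h^f_S(R(p))-\varepsilon f(S).$$
Since $h^f_\emptyset(A)\le|A|$, we have $F(\emptyset)\le p(E)\le(1-\varepsilon)f(E)$. If $f(S)=f(E)$, then $h^f_S$ is identically $f(E)$, so $F(S)=(1-\varepsilon)f(E)\ge F(\emptyset)$. As $f(\emptyset)<f(E)$, some global minimizer $S$ of $F$ has $f(S)<f(E)$. Among these minimizers, choose one that is maximal under inclusion.

Let $e\notin S$, and suppose that $f(S+e)=f(S)$. Then $f(T+e)=f(T)$ for all $T\supseteq S$, so $h^f_{S+e}=h^f_S$ and $F(S+e)=F(S)$. This contradicts maximality. Hence $f(S+e)-f(S)\ge k$, and the inequality $F(S+e)\ge F(S)$ gives
$$\mathbb E\big[h^f_{S+e}(R(p))-h^f_S(R(p))\big]\ge\varepsilon k.$$

Put $L=E\setminus S$, which is nonempty, and let $g(T)=f(S\cup T)-f(S)$ for $T\subseteq L$. Directly from the definitions,
$$h^f_S(A)=f(S)+h^g_\emptyset(A\cap L),\qquad h^f_{S+e}(A)=f(S)+h^g_{\{e\}}(A\cap L).$$
Thus $\mathbb E\,\sigma^g_e(R(p)\cap L)\ge\varepsilon k$ for all $e\in L$.

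Take $L$ as the last layer. The restrictions of $f$ and $p$ to $S$ satisfy the hypotheses of the lemma, so induction supplies the earlier layers. ∎

## 5. The scheme and the proof of Theorem 1

Let $\mathcal G$ be a nonempty down-closed family, and let $p\le x$ with every $p_e<1$. The scheme keeps the set $U$ of elements already processed and the set $A\subseteq U$ of accepted elements.

> **Scheme.** When an active element $e$ arrives, reject it with probability $1-p_e/x_e$. Otherwise, draw a fresh sample $B$ of $R(p)\setminus U$ conditioned on $A\cup B\in\mathcal G$, and accept $e$ if and only if $A\cup B\cup\{e\}\in\mathcal G$.

This is a variant of the simulate-then-replace procedure of [ANN]. Drawing a fresh sample at each step lets us handle an adaptive adversary. The set $A$ always remains in $\mathcal G$.

**Lemma 7.** Against every online adversary, the output of the scheme is distributed as $R(p)$ conditioned on belonging to $\mathcal G$.

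*Proof.* Let $I$ have this conditional distribution. Given $I-e$, the probability that $e\in I$ is $p_e$ if $I+e\in\mathcal G$, and is $0$ otherwise. Therefore, for $e\notin U$,
$$\Pr[e\in I\mid I\cap U=A]=p_e\Pr[I+e\in\mathcal G\mid I\cap U=A].$$
Given the entire past, the arriving element $e$ is active with probability $x_e$, and the scheme's coins are fresh. So the right-hand side is exactly the conditional probability that the scheme accepts $e$.

Fix a set $C$, and define $\Phi(U,A)=\Pr[I=C\mid I\cap U=A]$. Let $(U_t,A_t)$ be the scheme's state after $t$ steps. By the previous paragraph and the law of total probability, $\Phi(U_t,A_t)$ is a martingale, whichever elements the adversary chooses. It starts at $\Pr[I=C]$ and ends at the indicator that the output equals $C$. Taking expectations proves the lemma. ∎

**Proof of Theorem 1.** Let $p=(1-\varepsilon)x$. Take the chain of Lemma 6, and run the scheme with the resulting family $\mathcal G$. The output is $f$-feasible, and by Lemma 7 the scheme is stationary.

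Membership in $\mathcal G$ imposes a separate condition on each layer. So the part of the output in $L_i$ is distributed as $R(p)\cap L_i$ conditioned on being $g_i$-feasible. By (1), (3) and Lemma 6,
$$\Pr[e\text{ is accepted}]\ge(1-\varepsilon)\,\frac{\varepsilon k}{1+\varepsilon k}\;x_e.$$

Take $\varepsilon=1/(\sqrt{k+1}+1)$, so that $\varepsilon k=\sqrt{k+1}-1$. The coefficient of $x_e$ becomes
$$\frac{\sqrt{k+1}}{\sqrt{k+1}+1}\cdot\frac{\sqrt{k+1}-1}{\sqrt{k+1}}=1-\frac2{\sqrt{k+1}+1}.$$
The prophet inequality follows from the reduction of [FSZ]. ∎

## 6. Proofs of Theorems 2(a) and 3

We need a sharper, exponential-moment form of the bicriterion concentration inequality of [AGP+]. Their inequality scales the probabilities by $\exp(-s)$. Scaling by only $1-s/2$ is what gives the exact leading constant in Theorem 2.

**Lemma 8.** Let $\varphi:2^L\to\mathbb R$ satisfy $\varphi(A)-1\le\varphi(A+a)\le\varphi(A)$ for all $A$ and $a$. Let $q\in[0,1]^L$, $0<s<2$ and $\theta=1-s/2$. Then
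$$\mathbb E\exp\big(-s\,\varphi(R(\theta q))\big)\le\exp\big(-s\,\mathbb E\,\varphi(R(q))\big).$$

*Proof.* First, $\exp(s)-1\le\sum_{i\ge1}s^i/2^{i-1}=s/\theta$.

Suppose $L=\{a\}$, and put $b=\varphi(\emptyset)-\varphi(\{a\})\in[0,1]$. By convexity,
$$1+\theta q_a\big(\exp(sb)-1\big)\le1+\theta q_ab\big(\exp(s)-1\big)\le1+sq_ab\le\exp(sq_ab).$$
Multiplying by $\exp(-s\varphi(\emptyset))$ proves this case.

In general, fix $a\in L$, condition on all other coordinates, and apply the one-element case. This bounds the left-hand side by $\mathbb E\exp\big(-s\,\psi(R(\theta q)-a)\big)$, where
$$\psi(A)=(1-q_a)\varphi(A)+q_a\varphi(A+a).$$
The function $\psi$ satisfies the hypothesis on $L-a$, and $\mathbb E\,\psi(R(q)-a)=\mathbb E\,\varphi(R(q))$. Induction completes the proof. ∎

Both theorems use the following parameters. For $0<t<\sqrt k$, set
$$\varepsilon=\frac t{2\sqrt k},\qquad s=2\varepsilon,\qquad p=(1-\varepsilon)^2x.$$
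Build the layers by applying Lemma 6 to the vector $(1-\varepsilon)x$. Here $\theta=1-\varepsilon$, so Lemmas 4(i) and 8 give, for every $e\in L_i$,
$$\mathbb E\exp\big(-s\,\sigma_e^{g_i}(R(p)\cap L_i)\big)\le\exp(-s\varepsilon k)=\exp(-t^2/2). \tag{4}$$

On arrival, *mark* each active element independently with probability $(1-\varepsilon)^2$. The set of marked elements is distributed as $R(p)$.

**Proof of Theorem 2(a).** Use one independent marking coin per element, so that the marked set does not depend on the order. Accept each marked element whenever the accepted set stays in $\mathcal G$.

Fix $e\in L_i$, and let $Y$ be the set of marked elements of $L_i-e$. Suppose $\sigma_e^{g_i}(Y)\ge1$. By Lemma 4, $e$ can then be added to every $g_i$-feasible subset of $Y$. So if $e$ is marked, it is accepted in every order.

The set $Y$ is independent of whether $e$ is marked. By Lemma 4(i) and (4), $\Pr[\sigma_e^{g_i}(Y)=0]\le\exp(-t^2/2)$. The selectability is therefore at least
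$$(1-\varepsilon)^2\big(1-\exp(-t^2/2)\big)\ge1-\frac t{\sqrt k}-\exp(-t^2/2).$$

For $k\ge3$, take $t^2=\ln k+\ln\ln k$. Then
$$t\le\sqrt{\ln k}+\frac{\ln\ln k}{2\sqrt{\ln k}},\qquad\exp(-t^2/2)=\frac1{\sqrt{k\ln k}},$$
which gives the stated bound. ∎

**Proof of Theorem 3.** Put $w=\sqrt{2\ln\Delta}$ and $t=w+2$. We may assume $t<\sqrt k$, since otherwise the claim is vacuous.

For each constraint $f_\ell$, build its layers as above and run a separate copy of the scheme of Section 5 on $E_\ell$. Each copy treats the marked elements as active, so its activation vector is $p$ itself. Each copy keeps its own accepted set and ignores the decisions of the other copies.

We accept a marked element if every copy containing it accepts it. Within each $E_\ell$, the output is a subset of that copy's accepted set, so the output is feasible.

Lemma 7 applies to each copy, because its proof allows conditioning on the entire past. By (1), (3) and (4), the probability that $e$ is marked but rejected by a given copy is at most $\bar\delta p_e$, where
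$$\bar\delta=\frac{s}{\exp(t^2/2)-1}.$$
Since $\exp(t^2/2)=\Delta\exp(2w+2)$ and $s=(w+2)/\sqrt k$,
$$\Delta\bar\delta\le\frac1{\sqrt k}\cdot\frac{w+2}{\exp(2w+2)-1}\le\frac1{\sqrt k}.$$
By a union bound, the selectability is at least
$$(1-\varepsilon)^2\Big(1-\frac1{\sqrt k}\Big)\ge1-\frac{t+1}{\sqrt k}=1-\frac{\sqrt{2\ln\Delta}+3}{\sqrt k}.\qquad∎$$

## 7. Proof of Theorem 2(b)

We follow the symmetrization idea of [DW], using a Poisson limit and a sharp tail estimate.

Consider a $c$-selectable scheme for the $k$-uniform matroid on $n>k$ elements, with $x_e=k/n$. Suppose all elements are active and arrive in uniformly random order. Let $\gamma(i)$ be the probability that the scheme then accepts the $i$-th arrival. Feasibility gives $\sum_i\gamma(i)\le k$.

Put $\beta(m)=\min_{i\le m}\gamma(i)$, and let $i_m\le m$ attain this minimum.

For a target element $e$, define an adversary as follows. If $e\in R(x)$ and $|R(x)|=m$, it presents the active elements first. It puts $e$ in position $i_m$ and orders the other active elements uniformly at random. If $e$ is inactive, it uses any order.

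Now average over a uniformly random target $e$. Conditioned on $e\in R(x)$ and $|R(x)|=m$, the first $m$ arrivals form a uniformly random sequence of distinct elements. They are all active, and the sequence is independent of the scheme's coins. Hence $e$ is accepted with probability $\gamma(i_m)=\beta(m)$. It follows that
$$c\le\mathbb E\,\beta(1+B_n),\qquad\text{where }B_n\sim\operatorname{Bin}(n-1,k/n).$$

Set $\beta(n+1)=0$ and $b_m=\beta(m)-\beta(m+1)\ge0$. Then $\sum_m m\,b_m=\sum_m\beta(m)\le k$, so
$$c\le\sum_mb_m\Pr[B_n<m]\le\sup_{m\ge1}\frac km\Pr[B_n<m].$$
For fixed $k$, the variable $B_n$ converges in total variation to $N\sim\operatorname{Poisson}(k)$ as $n\to\infty$. Therefore
$$c\le\sup_{m\ge1}\frac km\Pr[N<m]. \tag{5}$$

Let $k$ be large and take $t=\sqrt{\ln k-3\ln\ln k}$. We bound the terms of (5) in three ranges.

- For $m\le k$, the term is at most $\Pr[N<k]$. This is because $\Pr[N<m]/m$ is the average of $\Pr[N=0],\dots,\Pr[N=m-1]$, and these probabilities are nondecreasing up to index $k$.
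- For $k\le m\le k+t\sqrt k$, the term is at most $\Pr[N<k+t\sqrt k]$.
- For $m>k+t\sqrt k$, the term is at most $(1+t/\sqrt k)^{-1}\le1-t/\sqrt k+t^2/k$.

Thus
$$1-c\ge\min\Big\{\Pr[N\ge k+t\sqrt k],\ \frac t{\sqrt k}-\frac{t^2}k\Big\}.$$

The variable $N$ is a sum of $k$ independent $\operatorname{Poisson}(1)$ variables. Since $t\to\infty$ and $t=o(k^{1/6})$, Cramér's moderate deviation theorem [Fel, §XVI.7] gives
$$\Pr[N\ge k+t\sqrt k]=(1+o(1))\frac{\exp(-t^2/2)}{t\sqrt{2\pi}}=\Theta\Big(\frac{\ln k}{\sqrt k}\Big).$$
For large $k$ this exceeds $t/\sqrt k$. Hence
$$1-c\ge\frac t{\sqrt k}-\frac{t^2}k=\sqrt{\frac{\ln k}k}-O\Big(\frac{\ln\ln k}{\sqrt{k\ln k}}\Big).\qquad∎$$
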